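\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\HP}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Card}{\mathrm{Card}\,}
\newcommand{\Fill}{\mathrm{Fill}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Syst}{\mathrm{Syst}}
\newcommand{\arcosh}{\mathrm{arcosh}}
\newcommand{\subs}[1]{\par\bigskip\noindent{\it #1}\par\nopagebreak\noindent\ignorespaces}

\newtheorem{thm}{Theorem}
\newtheorem{crit}[thm]{Criterion}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem 4}
\newtheorem*{critA}{Criterion 1}
\newtheorem*{propA}{Proposition 3}
\newtheorem*{thm*}{Theorem}

\begin{document}
\title{Small Systole Sets and a Congruence for Walls}
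\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irmer and Mathieu found closed hyperbolic surfaces of arbitrarily large genus $g$ which are filled by their systoles and have only $o(g/\sqrt{\ln g})$ of them. Mathieu later reached $O(g/\ln g)$ by means of a quaternion order.

We give a short proof of the theorem of Irmer and Mathieu, which also yields the order $g/\ln g$. The systoles are read off from a single congruence, relating each line of the right-angled hexagonal tessellation to its images. Only textbook hyperbolic geometry and $3\times 3$ integer matrices are used.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

\subs{1.1 General introduction}
Let $\Sigma$ be a closed oriented hyperbolic surface. Its shortest closed geodesics are called {\it systoles}, and they form a finite set $\Syst(\Sigma)$. They {\it fill} $\Sigma$ if every component of their complement is a polygon. The surfaces of genus $g$ with this property make up the Thurston spine \cite{T}, and $\Fill(g)$ denotes the least value of $\Card\Syst(\Sigma)$ among them. The aim of this paper is a simple proof of the following bound.

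\begin{thmA}
For infinitely many integers $g\geq 16$, we have
$$\Fill(g)\;\leq\; 108\,\frac{g}{\ln g}\;\leq\;\frac{57}{\sqrt{\ln\ln\ln g}}\;\frac{g}{\sqrt{\ln g}}.$$
\end{thmA}

The inequality between the outer terms is the main result of Irmer and Mathieu \cite[Theorem 25]{IM}. In its complete form, their theorem adds that the systoles of the examples are exactly the curves of a standard hexagonal tessellation. This complete form is the one proved in Section 4.

\subs{1.2 Earlier work on $\Fill(g)$}
Surfaces cut by their systoles into regular right-angled polygons were studied by Schmutz Schaller \cite{SS}. Anderson, Parlier and Pettet \cite{APP} showed that a filling set of systoles has at least $(\pi-o(1))\,g/\ln g$ elements, and Fortier Bourque \cite{FB} constructed the first examples with $o(g)$ elements.

The proof in \cite{IM} relies on a homotopy theorem for loops in Coxeter groups, on Tits representations over number fields of growing degree, and on Landau's theorem on the totient function. The work closest to ours is a recent paper of Mathieu, which gives a simpler proof of a sharper bound.

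\begin{thm*}\cite{M}
The inequality $\Fill(g)<9\ln(2+\sqrt3)\,g/\ln g$ holds for infinitely many $g$.
\end{thm*}

Mathieu starts from the genus two surface tiled by four hexagons, whose systoles are known from \cite{SS}. He finds a presentation of its fundamental group, lifts this group to $\SL_2(\R)$ by explicit matrices, and identifies it, up to sign, with the unit group of a quaternion order. He then determines the systoles of the congruence covers of level $b$, where $(2+\sqrt3)^k=a+b\sqrt3$.

We use the same integers $b$. This choice of level is due to \cite{M}, and we do not claim that our surfaces or the order $g/\ln g$ are new. Our contribution is the way the systoles are found, namely Criterion 1 below. It needs no group presentation, no lift to $\SL_2(\R)$, no quaternions, and no prior knowledge of the systoles of any surface. Our constant is weaker than that of \cite{M}; see Subsection 4.2.

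\subs{1.3 Idea of the proof and plan of the paper}
Let $W$ be the group generated by the reflections $s_j$, $j\in\Z/6\Z$, in the sides of the regular right-angled hexagon, and let $W^+$ be its orientation preserving subgroup. The sides have length $L=\arcosh\,2$. The mirrors of $W$ are called {\it walls}, and their unit normals in the hyperboloid model are called {\it roots}. The element $t_j=s_{j-1}s_{j+1}$ is a translation of length $2L$ along a wall.

Instead of the trace of a translation $h$, we look at the number $\langle h\alpha,\alpha\rangle$, where $\alpha$ is a root. If $h$ has length $\ell$ and its axis crosses the wall of $\alpha$ at an angle $\theta$, then
$$\langle h\alpha,\alpha\rangle-1=(\cosh\ell-1)\sin^2\theta .$$
Every axis crosses some wall, so a divisibility condition on the left side bounds $\ell$ from below. It also locates the axis when the bound is attained. This is the content of Section~2.

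\begin{critA}
Let $k\geq1$, and let $H\subset W^+$ be a normal subgroup of $W$ of finite index which contains the six elements $t_j^k$. Suppose that $\langle h\alpha,\alpha\rangle-1$ is an integer multiple of $\cosh(2kL)-1$ for all $h\in H$ and all roots $\alpha$. Then the systoles of $\HP/H$ are exactly the images of the walls.
\end{critA}

In Section 3, such a subgroup is obtained by reducing a lattice of rank three.

\begin{propA}
For each $k\geq1$, there is a subgroup $H(k)$ as in Criterion 1 such that $[W^+:H(k)]<e^{18k}$.
\end{propA}

A count of edges then gives Theorem 4 in Section 4.

Several ingredients are borrowed. Standard tessellations and the plan of the proof, a criterion followed by a congruence subgroup, come from \cite{IM}. The count of edges appears in \cite{FB} and \cite{IM}. The arithmeticity of $W$ is classical, since $W$ has finite index in the $(2,4,6)$ triangle reflection group \cite{Ta}. Passing from a congruence modulo $b$ to one modulo $b^2$ is the device that Buser and Sarnak \cite{BS} applied to traces.

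\section{Walls and Systoles}

In this section we describe the hexagonal tessellation in the hyperboloid model and prove Criterion \ref{criterion}.

\subs{2.1 The hyperboloid model}
Endow the real vector space $\R\times\C$ with the bilinear form of signature $(2,1)$
$$\langle (t,z),(t',z')\rangle=2\,\mathrm{Re}(z\overline{z'})-tt',$$
and write $q(x)=\langle x,x\rangle$. The hyperbolic plane $\HP$ is the sheet $t>0$ of the hyperboloid $q=-1$. Each line of $\HP$ has the form $\HP\cap v^\perp$ with $q(v)=1$, and $v$ is called a {\it unit normal} of the line. We recall two standard facts, see \cite[Chapter 3]{R}.

\begin{enumerate}
\item[(H1)] Let $u,v$ be unit normals of two lines. If the lines cross at an angle $\theta$, then $\langle u,v\rangle^2=\cos^2\theta$. If they are perpendicular to a third line at two points a distance $d\geq0$ apart, then $\langle u,v\rangle^2=\cosh^2 d$.
\item[(H2)] A translation $h$ of length $\ell$ along the line $\HP\cap v^\perp$ fixes $v$. In an orthogonal basis of $v^\perp$ on which $q$ takes the values $1$ and $-1$, it has matrix
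$$\begin{pmatrix}\cosh\ell&\pm\sinh\ell\\ \pm\sinh\ell&\cosh\ell\end{pmatrix}.$$
\end{enumerate}

\noindent By (H2), we have $\langle hu,u\rangle=q(u)\cosh\ell$ for $u\in v^\perp$. A vector $\alpha$ with $q(\alpha)=1$ can be written as $\alpha=\langle\alpha,v\rangle v+u$, where $u\in v^\perp$ and $q(u)=1-\langle\alpha,v\rangle^2$. Therefore
\begin{equation}\label{key}
\langle h\alpha,\alpha\rangle-1=(\cosh\ell-1)\bigl(1-\langle\alpha,v\rangle^2\bigr).
\end{equation}

\subs{2.2 The hexagon $P$ and the group $W$}
Set $\zeta=e^{i\pi/3}$. For $j\in\Z/6\Z$, set $\alpha_j=(1,\zeta^j)$ and $\Delta_j=\HP\cap\alpha_j^\perp$. We have
\begin{equation}\label{gram}
q(\alpha_j)=1,\qquad\langle\alpha_j,\alpha_{j+1}\rangle=0,\qquad\langle\alpha_{j-1},\alpha_{j+1}\rangle=-2 .
\end{equation}
Let $P$ be the set of all $x\in\HP$ such that $\langle x,\alpha_j\rangle\leq0$ for every $j$. In the projective coordinate $z/t$, the plane $\HP$ is the disc of radius $1/\sqrt2$, and $P$ is a concentric regular Euclidean hexagon of circumradius $1/\sqrt3$. Thus $P$ is a compact regular hexagon of $\HP$. By (\ref{gram}) and (H1), it is right-angled and its side length $L$ satisfies $\cosh L=2$.

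Let $s_j(x)=x-2\langle x,\alpha_j\rangle\alpha_j$ be the reflection in $\Delta_j$. Let $W$ be the group generated by the $s_j$, and let $W^+$ be its orientation preserving subgroup. The product $t_j=s_{j-1}s_{j+1}$ is a translation of length $2L$ along $\Delta_j$.

By Poincar\'e's theorem \cite[Section 7.1]{R}, the group $W$ is discrete, and the hexagons $wP$, for $w\in W$, are the tiles of a tessellation on which $W$ acts simply transitively. Four tiles meet at each vertex, so the edges join up into the lines $w\Delta_j$. These lines are the {\it walls}, and their unit normals $w\alpha_j$ are the {\it roots}. Along a wall the vertices are spaced $L$ apart, and at each of them a second wall crosses at a right angle.

A nontrivial element of $W^+$ fixing a point of $P$ sends $P$ to another tile containing this point, so it is a half-turn $s_js_{j+1}$. Being cocompact, $W^+$ has no parabolic elements. Hence each nontrivial element of $W^+$ is a translation or is conjugate in $W$ to some $s_js_{j+1}$.

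\subs{2.3 Standard tessellations}
Following \cite{IM}, a tessellation of a surface is {\it standard} if its tiles are regular right-angled hexagons with sides indexed cyclically by $\Z/6\Z$, if tiles are glued along sides of equal index, and if all vertices have valence four. Its {\it curves} are the maximal geodesics contained in its $1$-skeleton.

Give the index $j$ to the side of $wP$ lying on $w\Delta_j$. This side is shared with the tile $ws_jP$, where it receives the same index, and the indexing is $W$-invariant. So if a finite index subgroup $H\subset W^+$ acts freely on $\HP$, the closed oriented surface $\HP/H$ inherits a standard tessellation $\tau_H$. It has $[W:H]$ tiles, and its curves are the images of the walls.

\subs{2.4 The systoles of $\HP/H$}
Fix an integer $k\geq1$ and set $m=\cosh(2kL)-1$. Note that $m\geq\cosh(2L)-1=6$.

\begin{crit}\label{criterion}
Let $H\subset W^+$ be a normal subgroup of $W$ of finite index such that
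\begin{enumerate}
\item[(a)] $t_j^k\in H$ for all $j\in\Z/6\Z$, and
\item[(b)] $\langle h\alpha,\alpha\rangle-1\in m\Z$ for all $h\in H$ and all roots $\alpha$.
\end{enumerate}
Then $H$ acts freely on $\HP$, the systoles of $\HP/H$ are exactly the curves of $\tau_H$, and each of them consists of $2k$ edges.
\end{crit}

\begin{proof}
The half-turn $ws_js_{j+1}w^{-1}$ sends the root $w\alpha_j$ to its opposite. Since $-2\notin m\Z$, it does not belong to $H$. Hence every nontrivial $h\in H$ is a translation, and $H$ acts freely. Let $\ell>0$ be the length of $h$, let $D$ be its axis, and let $v$ be a unit normal of $D$.

\smallskip\noindent
{\it 1. Proof that $\ell\geq 2kL$.} The tiles are compact, so $D$ crosses some wall $\Delta$, at an angle $\theta\in(0,\pi/2]$. Apply (\ref{key}) and (b) to a root normal to $\Delta$. We find that the positive number $(\cosh\ell-1)\sin^2\theta$ is a multiple of $m$. Therefore $\cosh\ell-1\geq m$, that is $\ell\geq2kL$.

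\smallskip\noindent
{\it 2. Proof that $D$ is a wall if $\ell=2kL$.} In this case, (\ref{key}) and (b) say that $\langle\alpha,v\rangle^2$ is an integer for every root $\alpha$. In particular $\cos^2\theta=0$, so $D$ is perpendicular to $\Delta$. Some vertex on $\Delta$ lies at a distance $d\leq L/2$ from the point $D\cap\Delta$. Let $\Delta'$ be the second wall through this vertex, and let $\alpha'$ be a root normal to $\Delta'$. By (H1), we have
$$1\leq\langle\alpha',v\rangle^2=\cosh^2d\leq\cosh^2(L/2)=3/2 .$$
Since $\langle\alpha',v\rangle^2$ is an integer, we get $d=0$, and $D=\Delta'$.

\smallskip
Conversely, the wall $w\Delta_j$ is the axis of the translation $wt_j^kw^{-1}\in H$, of length $2kL$. By Step 1, this translation generates the stabiliser of the wall in $H$. So every curve of $\tau_H$ is a closed geodesic made of $2k$ edges, and by Steps 1 and 2 all other closed geodesics are longer.
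\end{proof}

\section{The Subgroup $H(k)$ of $W$}

We now obtain a subgroup satisfying Criterion \ref{criterion} as the kernel of an action on a finite abelian group.

\subs{3.1 The lattices $\Lambda$ and $M$}
Set $\Lambda=\Z\times\Z[\zeta]$ and $\beta_j=\alpha_{j-1}+2\alpha_{j+1}$.

\begin{lemma}\label{basis}
For each $j$, the vectors $\alpha_j,\alpha_{j+1},\beta_j$ form an orthogonal $\Z$-basis of $\Lambda$, on which $q$ takes the values $1,1,-3$.
\end{lemma}

\begin{proof}
As $\zeta^j,\zeta^{j+1}$ is a basis of $\Z[\zeta]$, the vectors $\alpha_j,\alpha_{j+1},(1,0)$ form a basis of $\Lambda$. The relation $\zeta^{-1}+\zeta=1$ gives $\beta_j=\alpha_j+\alpha_{j+1}+(1,0)$, so $(1,0)$ can be replaced by $\beta_j$. The inner products follow from (\ref{gram}).
\end{proof}

In particular the bilinear form is integral on $\Lambda$. Hence $W$ preserves $\Lambda$, and all roots lie in $\Lambda$. The group $W$ also preserves the sublattice
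$$M=\{x\in\Lambda\mid\langle x,y\rangle\in3\Z\ \text{ for all }y\in\Lambda\}.$$
Clearly $q(M)\subset3\Z$. Moreover $M$ contains $3\Lambda$ and, by Lemma \ref{basis}, every $\beta_j$.

\subs{3.2 A congruence subgroup}
Let $k\geq1$, and define positive integers $a,b$ by $(2+\sqrt3)^k=a+b\sqrt3$. Since $e^{\pm L}=2\pm\sqrt3$, we have $\cosh(kL)=a$ and $\sinh(kL)=b\sqrt3$. Therefore
\begin{equation}\label{double}
\cosh(2kL)=1+6b^2,\qquad\sinh(2kL)=2ab\sqrt3,
\end{equation}
and in particular $m=6b^2$. Set
$$H(k)=\{h\in W^+\mid hx-x\in2bM\ \text{ for all }x\in\Lambda\}.$$

\begin{prop}\label{subgroup}
The group $H(k)$ satisfies the hypotheses of Criterion \ref{criterion}, and
$$[W^+:H(k)]\leq(6b)^9<e^{18k}.$$
\end{prop}

\begin{proof}
The group $H(k)$ is the intersection of $W^+$ with the kernel of the action of $W$ on $\Lambda/2bM$, so it is normal in $W$.

\smallskip\noindent
{\it 1. Proof of (a).} The translation $t_j^k$ fixes $\alpha_j$. Apply (H2) and (\ref{double}) to the basis $\alpha_{j+1}$, $\beta_j/\sqrt3$ of $\alpha_j^\perp$. We obtain
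\begin{align*}
t_j^k\alpha_{j+1}-\alpha_{j+1}&=2b\,(3b\,\alpha_{j+1}\pm a\,\beta_j),\\
t_j^k\beta_j-\beta_j&=2b\,(\pm3a\,\alpha_{j+1}+3b\,\beta_j).
\end{align*}
Both vectors lie in $2bM$. By Lemma \ref{basis}, it follows that $t_j^k\in H(k)$.

\smallskip\noindent
{\it 2. Proof of (b).} Let $h\in H(k)$ and let $\alpha$ be a root. Then $h\alpha-\alpha=2by$ for some $y\in M$, and
$$\langle h\alpha,\alpha\rangle-1=-\tfrac12\,q(h\alpha-\alpha)=-2b^2q(y)\in6b^2\Z=m\Z .$$

\smallskip\noindent
{\it 3. The index.} Since $6b\Lambda\subset2bM$, the group $H(k)$ contains the kernel of the homomorphism $W^+\to\GL(\Lambda/6b\Lambda)\simeq\GL_3(\Z/6b\Z)$. So its index is at most $(6b)^9$. Finally
$$6b=2\sqrt3\,\sinh(kL)<\sqrt3\,(2+\sqrt3)^k\leq(3+2\sqrt3)^k<7^k<e^{2k}.\qedhere$$
\end{proof}

\section{Bounds on $\Fill(g)$}

It remains to count the curves of the tessellation $\tau_{H(k)}$.

\subs{4.1 The main theorem}
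The curves of a standard tessellation cut the surface into hexagons, so they fill. Hence the next statement implies the one given in the introduction. It contains Theorem 25 of \cite{IM}.

\begin{thm}\label{main}
There is an infinite set $A$ of integers $g\geq16$ with the following property. For each $g\in A$, some closed oriented hyperbolic surface $\Sigma_g$ of genus $g$ carries a standard hexagonal tessellation $\tau_g$ such that
\begin{enumerate}
\item the systoles of $\Sigma_g$ are exactly the curves of $\tau_g$, and
\item their number satisfies
$$\Card\Syst(\Sigma_g)\;\leq\;108\,\frac{g}{\ln g}\;\leq\;\frac{57}{\sqrt{\ln\ln\ln g}}\;\frac{g}{\sqrt{\ln g}}.$$
\end{enumerate}
\end{thm}

\begin{proof}
For $k\geq1$, let $g_k$ be the genus of the surface $\Sigma(k)=\HP/H(k)$. By Proposition \ref{subgroup} and Criterion \ref{criterion}, the systoles of $\Sigma(k)$ are the curves of $\tau_{H(k)}$, and each has $2k$ edges.

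A tile has area $\pi$ and $\Sigma(k)$ has area $4\pi(g_k-1)$. So there are $4(g_k-1)$ tiles and $12(g_k-1)$ edges. Each edge lies on exactly one curve, hence
\begin{equation}\label{count}
\Card\Syst(\Sigma(k))=\frac{6(g_k-1)}{k}.
\end{equation}
This number is at least $1$, so $g_k$ tends to infinity with $k$. Thus the set $A$ of those $g_k$ which are at least $16$ is infinite. For $g\in A$, choose $k$ with $g_k=g$, and set $\Sigma_g=\Sigma(k)$ and $\tau_g=\tau_{H(k)}$.

The number of tiles is also $[W:H(k)]$, so Proposition \ref{subgroup} gives $4(g-1)<2e^{18k}$. Therefore $\ln g<18k$, and the first inequality of Assertion (2) follows from (\ref{count}).

As $g\geq16$, we have $\ln\ln\ln g>0$. Applying $\ln x\leq x/2$ twice gives $\ln\ln\ln g\leq\frac14\ln g$. So $\ln g\geq2\sqrt{\ln\ln\ln g}\,\sqrt{\ln g}$, which proves the second inequality.
\end{proof}

\subs{4.2 Final remark}
The constant $108$ comes from counting all $3\times3$ matrices, although only orthogonal ones occur. The following standard count, which is not needed for Theorem \ref{main}, improves it.

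For a prime $p$, let $G_{p,r}$ be the image of $W^+$ in $\GL(\Lambda/p^r\Lambda)$. If $p\geq5$, then $\Card G_{p,1}\leq\Card\SO_3(\mathbb F_p)<p^3$. In a basis from Lemma \ref{basis}, set $J=\mathrm{diag}(1,1,-3)$. An element $1+p^rX$ of $W^+$, with $X$ integral, satisfies $JX+X^{\mathsf T}J\equiv0$ modulo $p^r$. When $p\geq5$ or $r\geq2$, this determines $X$ modulo $p$ from its three entries below the diagonal, so $\Card G_{p,r+1}\leq p^3\,\Card G_{p,r}$. By the Chinese remainder theorem, $[W^+:H(k)]=O(b^3)$. Hence $\ln g_k\leq3kL+O(1)$, and (\ref{count}) gives
$$\Card\Syst(\Sigma(k))\leq\bigl(18\ln(2+\sqrt3)+o(1)\bigr)\frac{g_k}{\ln g_k}.$$

Up to the term $o(1)$, this is the bound obtained in \cite{M} for tessellated surfaces. Mathieu then halves the constant by deforming the surfaces, using a filling set found by An, Ihringer and Irmer \cite{AII}. We do not reprove that last step.

\end{document}
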